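\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\setlist[enumerate,1]{label={\rm(\thethm.\alph*)}, ref={\thethm.\alph*}}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\simq}{\sim_{\q}}

\title{An elementary family of stable 3-folds with no stable limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14D22, 14G17}
\keywords{Stable pair, 3-fold, positive characteristic, gluing, moduli}

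\begin{document}

\begin{abstract}
Koll\'ar proved that, in every characteristic $p>0$, a one-parameter family of stable 3-fold pairs may have no stable limit. We give an elementary proof. The example is $\p^3$ with two of its planes glued together, and the boundary is a weighted sum of planes.
\end{abstract}

\maketitle

In characteristic 0, every one-parameter family of stable pairs has a unique stable limit after a finite base change. This is what makes the moduli spaces of \cite{KSB88, Kol23b} proper.

Koll\'ar found that such limits can fail to exist in positive characteristic \cite[Theorem~1]{Kol23a}. We reprove this by writing down the homogeneous coordinate ring of a counterexample. The ground field $k$ is any algebraically closed field of characteristic $p>0$.

\begin{thm}\label{main.thm}
For every $p>0$, there is a flat family of stable 3-fold pairs of volume $1$ over $\a^1\setminus\{0\}$ that cannot be extended across the origin as a flat family of stable pairs, even after a base change. In particular, the moduli theory given by flat families of stable 3-fold pairs of fixed volume is not proper.
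\end{thm}

\begin{say}\label{defn.say}\textbf{Terminology.}
Let $X$ be reduced, pure dimensional, $S_2$, and at worst nodal in codimension~1. Let $\Delta$ be an effective $\q$-divisor with no component in $\sing X$. The pair $(X,\Delta)$ is {\it semi-log-canonical} (slc) if $K_X+\Delta$ is $\q$-Cartier and $(\bar X, D+\bar\Delta)$ is log canonical, where $\bar X$ is the normalization, $D$ the conductor, and $\bar\Delta$ the preimage of $\Delta$. It is {\it stable} if, moreover, $X$ is projective and $K_X+\Delta$ is ample.

Let $C$ be a smooth curve. We call a flat, projective morphism $g\colon (X,\Delta)\to C$ a {\it stable model} if $K_X+\Delta$ is $g$-ample and $(X,X_c+\Delta)$ is slc for every closed point $c\in C$. A {\it flat family of stable pairs} is a stable model whose fibers $(X_c,\Delta_c)$ are stable. The condition on $(X,X_c+\Delta)$ is the usual local stability. It is also required in \cite{Kol23a}, where it gives the uniqueness of limits; see \cite[Section~1.1]{Pos25} for a discussion.
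\end{say}

\begin{rem}\label{idea.rem}
Here is the idea. Take two planes in $\p^3$, meeting in a line. Glue them by a linear map that acts on the line as $x\mapsto x+t$. For $t\neq 0$ this translation has order $p$, so the line gets folded by $x\mapsto x^p-t^{p-1}x$. In the limit $t=0$, the line is still folded, by $x\mapsto x^p$, although the gluing no longer moves its points. Thus $x$ is a regular function away from the line but not along it, and the limit is not $S_2$.
\end{rem}

The proof in \cite{Kol23a} uses unipotent bundles on elliptic curves to obtain ruled surfaces whose log plurigenera jump. It then passes to 3-folds by a cone construction, compares plurigenera by Fujita vanishing, and controls the singularities by a multiplicity criterion. Our proof needs none of these steps. We do keep Koll\'ar's strategy, which is to find a stable model whose central fiber is not $S_2$ and then to use uniqueness. In his example too, a curve in the central fiber is folded by the Frobenius morphism.

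Posva \cite{Pos25} constructs examples with klt general fibers as $\alpha_p$-quotients. They have dimension $\max\{p,3\}$, so they are 3-folds for $p\leq 3$. Building slc pairs by gluing is a standard method; see \cite[Chapter~5]{Kol13}. It is also well known that taking $\z/p$-invariants does not commute with specialization. Whether gluing commutes with specialization is studied in \cite{Pos21}. For stable models of relative dimension~2 and $p>5$ it does, and the fibers are $S_2$; see \cite{Pos21, ABP24}.

\medskip

Theorem~\ref{main.thm} rests on the next example, which is constructed in Paragraphs~\ref{ring.say}--\ref{fiber.say}.

\begin{exmp}\label{main.exmp}
There is a morphism $g\colon (X,\Delta)\to \a^1$ of relative dimension 3 such that
\begin{enumerate}
\item\label{ex.a} its base change by any non-constant map $C\to\a^1$ from a smooth curve is a stable model;
\item\label{ex.b} for $t\neq 0$, the fiber $(X_t,\Delta_t)$ is a stable pair of volume 1;
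\item\label{ex.c} $X_0$ is not $S_2$.
\end{enumerate}
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
By \eqref{ex.a} and \eqref{ex.b}, $g$ is a flat family of stable pairs of volume 1 over $\a^1\setminus\{0\}$. Let $(c\in C)\to(0\in\a^1)$ be a non-constant map of pointed smooth curves. After shrinking $C$, we may assume that $c$ is the only preimage of $0$. Suppose that the family induced over $C\setminus\{c\}$ extends to a flat family of stable pairs $(X',\Delta')\to C$. By \eqref{ex.a} and the uniqueness of stable models (Lemma~\ref{unique.lem}), we have $X'\cong X\times_{\a^1}C$. Then $X'_c\cong X_0$ is not $S_2$ by \eqref{ex.c}, a contradiction.
\end{proof}

To handle all base changes at once, we carry out the construction over any smooth, connected, affine curve $C=\spec A$ with a non-constant function $t\in A$.

\begin{say}\label{ring.say}\textbf{Gluing two planes.}
Set $S:=A[x,y,u,v]$ and $P:=\proj S=\p^3\times C$. Let $R\subset S$ be the graded subalgebra of those $f$ that satisfy
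\begin{equation}\label{glue.eq}
f(x,y,w,0)=f(x+ty,y,0,w)\quad\text{in } A[x,y,w],
\end{equation}
and set $X:=\proj R$. Since $R$ is the kernel of a linear map and $A$ is flat over $k[t]$, this $X$ is obtained by base change from the one over $\a^1=\spec k[t]$.

Write $s:=u+v$. Let $\sigma$ be the $A$-automorphism of $S$ that sends $x$ to $x+ty$ and fixes $y,u,v$. It has order $p$. The ring $R$ contains the ideal $uvS$ and every $\sigma$-invariant polynomial in $x,y,s$. In particular, it contains
$$
y,\quad u+v,\quad uv\quad\text{and}\quad \textstyle\prod_{i=0}^{p-1}\sigma^i(x)=x^p-(ty)^{p-1}x.
$$
The ring $S$ is finite over the $A$-algebra generated by these four elements, hence so is $R$. Therefore $X$ is integral, projective and flat over $C$, and $\nu\colon P\to X$ is finite and surjective.
\end{say}

\begin{say}\label{sing.say}\textbf{The singularities of $X$.}
Since $uvS\subset R$, the map $\nu$ is an isomorphism over the chart $(uv\neq 0)$. So $\nu$ is the normalization.

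On $(s\neq 0)\subset P$, we use the affine coordinates
$$
x_1:=\frac{x}{s}+t\,\frac{y}{s}\,\frac{u}{s},\qquad y_1:=\frac ys,\qquad u_1:=\frac us.
$$
In these, \eqref{glue.eq} says that a function has the same value at $(x_1,y_1,1)$ and at $(x_1,y_1,0)$. So the chart $(s\neq 0)\subset X$ is $\a^2\times\Gamma\times C$, where $\Gamma$ is the nodal curve obtained from $\a^1$ by identifying $0$ and $1$.

Let $U\subset X$ be the union of the two charts. Its preimage is the complement of $\ell:=(u=v=0)\subset P$, so $X\setminus U$ has codimension 2 in every fiber. Thus $X$ and its fibers are nodal in codimension~1, and the conductor is $D:=(uv=0)\subset P$.

We claim that $X$ is $S_2$. Let $V=(h\neq 0)\subset X$, where $h\in R$ is homogeneous of positive degree. As localization is exact, $\o(V)$ consists of the functions on $\nu^{-1}(V)$ that satisfy \eqref{glue.eq}. A regular function on $V\cap U$ extends to $\nu^{-1}(V)$ since $P$ is smooth. The extension satisfies \eqref{glue.eq} for $w\neq 0$, hence everywhere. So $\o(V)=\o(V\cap U)$. Since $U$ is Cohen--Macaulay, the claim follows.

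Over the open set $(t\neq 0)\subset C$, we can use $ty$ as a coordinate in place of $y$, and then $t$ disappears from \eqref{glue.eq}. So $X$ is a product over this open set. Therefore $X_c$ is also $S_2$ whenever $t(c)\neq 0$.
\end{say}

\begin{say}\label{bound.say}\textbf{The boundary.}
Set
\begin{equation}\label{bound.eq}
q:=xy(x+y+s),\qquad Q:=\textstyle\prod_{i=0}^{p-1}\sigma^i(q),\qquad \Delta:=\tfrac1p\,(Q=0)\subset X.
\end{equation}
This makes sense since $Q\in R$. The preimage of $\Delta$ on $P$ is $\bar\Delta=\frac1p\sum_i B_i$, where $B_i:=(\sigma^i(q)=0)$. It has no component in common with $D$ in any fiber.

Let $H:=(s=0)\subset X$. It is $\q$-Cartier and ample, since $s^m$ is a section of the ample line bundle $\o_X(m)$ for sufficiently divisible $m$. On the chart $(s\neq 0)$, the sheaf $\omega_{X/C}$ is generated by
$$
dx_1\wedge dy_1\wedge\frac{du_1}{u_1(1-u_1)}.
$$
The divisor of this form on $P$ has degree $-4$, so it is $-D-2(s=0)$. Hence $K_{X/C}\sim -2H$. The rational function $Q/s^{3p}$ gives $\Delta\simq 3H$. Thus
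\begin{equation}\label{can.eq}
K_{X/C}+\Delta\simq H
\end{equation}
is $\q$-Cartier and ample.

Next, $D+B_0$ is the constant family given by
$$
uvxy(x+y+u+v)=0,
$$
that is, by five planes in general position. So $P_c+D+B_0$ is a simple normal crossing divisor for every $c\in C$. Applying $\sigma^i$, which preserves $P_c$ and $D$, shows that the same holds for $P_c+D+B_i$. A smooth variety with a reduced simple normal crossing boundary is log canonical in any characteristic \cite[Corollary~2.11]{Kol13}. Discrepancies are affine linear functions of the boundary, so the average
$$
\bigl(P,\ P_c+D+\bar\Delta\bigr)=\bigl(P,\ \tfrac1p\textstyle\sum_i (P_c+D+B_i)\bigr)
$$
is log canonical too. Therefore $(X,X_c+\Delta)$ is slc, which proves \eqref{ex.a}.

In the same way, $(\p^3,D_c+\bar\Delta_c)$ is an average of simple normal crossing pairs, hence log canonical. Restricting \eqref{can.eq} to $U_c$ gives $K_{X_c}+\Delta_c\simq H_c$. This is ample, and its pull-back to $\p^3$ is the hyperplane class. If $t(c)\neq 0$, then $X_c$ is $S_2$, so $(X_c,\Delta_c)$ is stable of volume 1. This proves \eqref{ex.b}.
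\end{say}

\begin{say}\label{fiber.say}\textbf{The central fiber.}
Now take $A=k[t]$. If $tf$ satisfies \eqref{glue.eq}, then so does $f$. So $\bar R:=R/tR$ is a subring of $k[x,y,u,v]$, and $X_0=\proj \bar R$. Consider the rational function $x/y$ on $V:=(y\neq 0)\subset X_0$.

Both $xuv$ and $xs+tyu$ satisfy \eqref{glue.eq}, so $xuv$ and $xs$ lie in $\bar R$. Hence $x/y$ is regular on $V\cap U$, whose complement in $V$ has codimension~2.

On the other hand, setting $w=0$ in \eqref{glue.eq} gives, for every $f\in R$,
\begin{equation}\label{deriv.eq}
0=f(x+ty,y,0,0)-f(x,y,0,0)\equiv ty\,\frac{\partial f}{\partial x}(x,y,0,0)\pmod{t^2}.
\end{equation}
So $\partial \bar f/\partial x$ vanishes on the line $(u=v=0)$ for every $\bar f\in\bar R$. In particular, $xy^n\notin\bar R$ for every $n\geq 0$, which means that $x/y$ is not regular on $V$. Thus $X_0$ is not $S_2$. This proves \eqref{ex.c} and completes Example~\ref{main.exmp}.
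\end{say}

The uniqueness of stable models is standard; see \cite[Theorem~11.40]{Kol23b}. We include a proof of the case that we used.

\begin{lem}\label{unique.lem}
Let $(X^i,\Delta^i)\to C$ be stable models for $i=1,2$, and let $c\in C$ be a closed point. Then every isomorphism between them over $C\setminus\{c\}$ extends to an isomorphism over $C$.
\end{lem}

\begin{proof}
We may assume that $C$ is affine. Then $X^i=\proj\bigoplus_m W^i_m$, where $m$ runs through the multiples of a sufficiently divisible integer and
$$
W^i_m:=H^0\bigl(X^i,\o_{X^i}(m(K_{X^i}+X^i_c+\Delta^i))\bigr).
$$
Using the given isomorphism, we view $W^1_m$ and $W^2_m$ inside the same space of rational $m$-canonical forms. By symmetry, it is enough to show that each $\phi\in W^1_m$ lies in $W^2_m$.

Since $X^2$ is $S_2$, this can be checked in codimension 1, and it is clear over $C\setminus\{c\}$. Let $F$ be an irreducible component of $X^2_c$. Then $X^2$ is smooth at the generic point of $F$. As $X^1\to C$ is proper, $F$ is also a divisor over $X^1$, and its discrepancy satisfies $a(F,X^1,X^1_c+\Delta^1)\geq -1$. So $\phi$ has a pole of order at most $m$ along $F$, as required.
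\end{proof}

The proof of Theorem~\ref{main.thm} is now complete. The general fibers in \cite{Kol23a} have the additional property of being normal. The same argument gives this as well if the nodal curve is replaced by an elliptic one.

\begin{say}\label{normal.say}\textbf{A variant with normal general fibers.}
Let $E$ be an ordinary elliptic curve, with $G=\z/p$ acting freely by translations. On $E/G$, choose a line bundle of degree 2 and a section with simple zeros. Let $L$ and $s$ be their pull-backs to $E$. Reusing the earlier letters, set
$$
S:=A[x,y]\otimes_k\textstyle\bigoplus_{n\geq 0}H^0(E,L^n),\qquad P:=\proj S.
$$
The fibers of $P\to C$ are cones over $E$ whose vertex is a line; let $\ell\subset P$ be the union of these lines. Let a generator $\sigma\in G$ act on $S$ by $x\mapsto x+ty$, $y\mapsto y$ and by translation on $E$. Set $X:=P/G=\proj S^G$, and define $\Delta$ by \eqref{bound.eq}. Then $X$ is normal, and the construction commutes with flat base change. As before, $X$ is a product over $(t\neq 0)$, so there $X_c=P_c/G$ is normal.

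The $\p^2$-bundle $Y:=\p_{E\times C}(\o x\oplus\o y\oplus L)$ is a resolution of $P$. Its exceptional divisor is $D=(z=0)$, where $z$ is the third fiber coordinate. Let $B_i:=(\sigma^i(q)=0)\subset Y$ and $\bar\Delta:=\frac1p\sum_iB_i$. Then $D+B_0$ is given by $zxy(x+y+sz)=0$. In a fiber of $Y\to E\times C$, three of these lines meet only at a point where $x=y=s=0$. There $x/z$, $y/z$ and $s$ are local coordinates on $Y$ over $C$. So $Y_c+D+B_0$ is a simple normal crossing divisor, and $(Y,Y_c+D+\bar\Delta)$ is log canonical by averaging.

Since $K_{Y/C}+D\sim\o_Y(-2)$, we get that $K_{Y/C}+D+\bar\Delta\simq\o_Y(1)$ is the pull-back of the hyperplane class of $P$. The action of $G$ on $Y$ is free, so $Y\to Y/G$ is \'etale, and $P\to X$ is \'etale outside $\ell$. Thus the pull-back of $K_X+\Delta$ to $P$ is $\q$-Cartier and ample, and taking norms shows that $K_X+\Delta$ is too. The pair $(Y,Y_c+D+\bar\Delta)/G$ is log canonical, and its birational morphism to $(X,X_c+\Delta)$ is crepant. This gives \eqref{ex.a}. The same reasoning on the fibers gives \eqref{ex.b}, now with volume $(\deg L)/p=2$.

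Finally, let $A=k[t]$ and $V:=(y\neq 0)\subset X_0$. The function $x/y$ on $P_0$ is $G$-invariant. Quotients by free actions commute with every base change, so $x/y$ is regular on $V$ outside the image of $\ell$. Elements of $S^G$ restrict to $\sigma$-invariant polynomials on $\ell$, so the computation \eqref{deriv.eq} shows that $x/y$ is not regular on $V$. This gives \eqref{ex.c}. Moreover, $(x/y)^p$ is regular on $V$ since $x^p-(ty)^{p-1}x\in S^G$. Hence the Cartier divisor $X_0$ of the log canonical 4-fold pair $(X,X_0+\Delta)$ is not weakly normal, which recovers \cite[Corollary~5]{Kol23a}.

This variant is close to Koll\'ar's example: $D/G\to\a^1$ is his family of ruled surfaces, for the curve $E/G$. For related elliptic surfaces, see \cite{KU85, Bri20}.
\end{say}

\begin{thebibliography}{Kol23b}

\bibitem[ABP24]{ABP24}
E.~Arvidsson, F.~Bernasconi and Zs.~Patakfalvi, \emph{On the properness of the moduli space of stable surfaces over $\z[1/30]$}, Moduli \textbf{1} (2024), e3.

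\bibitem[Bri20]{Bri20}
I.~Brivio, \emph{Invariance of plurigenera fails in positive and mixed characteristic}, arXiv:2011.10226.

\bibitem[KU85]{KU85}
T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. \textbf{272} (1985), 291--330.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol.~200, Cambridge Univ. Press, 2013.

\bibitem[Kol23a]{Kol23a}
J.~Koll\'ar, \emph{Families of stable 3-folds in positive characteristic}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article No.~6.

\bibitem[Kol23b]{Kol23b}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math., vol.~231, Cambridge Univ. Press, 2023.

\bibitem[KSB88]{KSB88}
J.~Koll\'ar and N.\,I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

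\bibitem[Pos21]{Pos21}
Q.~Posva, \emph{Gluing for stable families of surfaces in mixed characteristic}, arXiv:2110.09845.

\bibitem[Pos25]{Pos25}
Q.~Posva, \emph{Pathological MMP singularities as $\alpha_p$-quotients}, arXiv:2501.01179.

\end{thebibliography}

\end{document}
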